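\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lra}{\leftrightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Non-monotone connectivity in percolation\\ with mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monotonicity of the two-point function along an axis is shown to fail for nearest neighbor bond percolation on $\Z^d$, $d\ge3$, with periodic edge probabilities that are invariant under coordinate reflections. In fact, the probabilities of connecting the origin to its first $m$ translates can come in any order. The same holds for any constant edge probability on suitable periodic graphs. We also show that the Messager--Miracle-Sol\'e reflection inequality fails for percolation in the plane, and that a truncated form of the bunkbed inequality fails by an arbitrarily large factor.
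\end{abstract}

\section{Introduction}

The purpose of this paper is to decide whether periodicity and mirror symmetry force the connection probabilities of Bernoulli percolation to decrease along an axis. For the correlations of the Ising ferromagnet these two hypotheses are enough. We show that for percolation they impose no order at all.

To describe the model, let each edge $e$ of a locally finite graph be open with probability $p_e$, independently of the other edges. We write $x\lra y$ if an open path joins $x$ to $y$, and we let $\tau(x,y)=P(x\lra y)$. Given a positive integer $\ell$, we call a family $(p_e)$ on the nearest neighbor edges of $\Z^d$ \emph{$\ell$-symmetric} if it is invariant under the reflections in all the hyperplanes $\{x_j=k\ell\}$, $1\le j\le d$, $k\in\Z$. Such a family is invariant under translation by $2\ell\Z^d$. We put
$$\tau_n=\tau(0,2n\ell e_1),$$
and we ask whether
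\begin{equation}\label{mono}
\tau_n\ge\tau_{n+1}\qquad\text{for all }n\ge0.
\end{equation}
The two target points in \eqref{mono} are mirror images in the hyperplane $\{x_1=(2n+1)\ell\}$, and the first is on the same side as the origin. So the analogue of \eqref{mono} holds for every Ising ferromagnet with $\ell$-symmetric couplings, by the reflection inequality of Messager and Miracle-Sol\'e \cite{MM} and Schrader \cite{S}.

For constant $p_e$, \eqref{mono} is part of a well known conjecture, which de Lima, Procacci and Sanchis \cite{LPS} proved along the axis for small $p$. K\"onig and Richthammer \cite{KR} extended the conjecture to products $G\times\Z$ with $G$ finite, and proved it there for large $n$. Campos and de Lima \cite{CL} showed that on a transitive graph $\tau$ need not be monotone in the graph distance. The question was also Kasteleyn's motivation for the bunkbed conjecture, which would have implied \eqref{mono} for every $\ell$-symmetric family. That conjecture was disproved by Gladkov, Pak and Zimin \cite{GPZ}, building on an example of Hollom \cite{H}.

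Their counterexample does not decide \eqref{mono}. It involves a single mirror, its source and target are unrelated vertices, and the violation is extremely small. In \eqref{mono} every point lies on a mirror and the target is a translate of the source. Hence any structure that favors a long connection is accompanied by mirror images of itself, and these create short connections. Our main result is the following.

\begin{theorem}\label{t1}
Let $d\ge3$, let $m\ge2$ and let $\varphi$ be a permutation of $\{1,\dots,m\}$. There are an integer $\ell$ and an $\ell$-symmetric family on $\Z^d$, with $0<p_e<1$ for all $e$, such that
$$\tau_n<\tau_{n'}\quad\text{whenever }\varphi(n)<\varphi(n').$$
\end{theorem}

Taking $\varphi$ to be the identity, we obtain:

\begin{corollary}
For $d\ge3$ and every $m$, there is an $\ell$-symmetric percolation on $\Z^d$ with $\tau_1<\tau_2<\dots<\tau_m$.
\end{corollary}

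We do not settle the conjecture for constant $p_e$ on $\Z^d$, nor that of \cite{KR}; both concern models of period one. The theorem shows that for $d\ge3$ no argument using only independence, periodicity and coordinate reflections can prove them.

In Section 2 we introduce a class of periodic graphs and prove three lemmas, the last of which turns a small difference between connection probabilities into a large ratio. In Section 3 we state two propositions, prove the first using the counterexample of \cite{GPZ}, and deduce the theorem. The second proposition overcomes the short connections mentioned above. It is proved in Section 4, by showing that the two-point function of a slightly subcritical spread-out model violates reflection positivity by much more than it varies over $m$ periods. Section 5 treats constant edge probabilities and the plane, and Section 6 gives two applications. The Harris and BK inequalities, which we use freely, can be found in \cite{G}.

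\section{Basic lemmas}

A \emph{cell} is a finite graph $Q$ with edge probabilities and two disjoint sets of vertices $\partial_0$ and $\partial_1$. The remaining vertices are called \emph{interior}. To form the \emph{chain} of $Q$, take copies $Q_i$, $i\in\Z$. For each $n$, identify the vertices of $\partial_0$ in $Q_{2n-1}$ with the same vertices in $Q_{2n}$, and the vertices of $\partial_1$ in $Q_{2n}$ with the same vertices in $Q_{2n+1}$. Edges are not identified, so parallel edges may appear. The copy of $v$ in $Q_i$ is written $v^i$, and for $v\in\partial_0$ we put $v_n=v^{2n-1}=v^{2n}$. The maps $i\mapsto i+2$ and $i\mapsto-1-i$ induce symmetries of the chain, and the group they generate is transitive on the copies of each vertex.

A cell is \emph{proper} if all its edge probabilities are less than $1$. In that case there are, almost surely, copies $Q_i$ with no open edge arbitrarily far in both directions. So all clusters of the chain are finite.

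\begin{lemma}\label{lcont}
On a locally finite graph, suppose that $p^{(k)}_e\to p_e$ for each edge $e$. Then $\tau^{(k)}(x,y)\to\tau(x,y)$ in each of the following cases:

i) the cluster of $x$ is almost surely finite under $(p_e)$;

ii) $p^{(k)}_e\le p_e$ for all $k$ and $e$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lcont}]
The event $\{x\lra y\}$ is a countable union of cylinder events, so $\liminf\tau^{(k)}(x,y)\ge\tau(x,y)$. In case ii) monotonicity finishes the proof. In case i), apply the same reasoning to the event that the cluster of $x$ is finite and does not contain $y$.
\end{proof}

A \emph{weight} is a nonnegative function on the vertices of a cell. For weights $a,b$ and $n\ge1$, let
$$K_n(a,b)=\frac14\sum_{u,v}a(u)b(v)\sum_{i\in\{-1,0\}}\ \sum_{j\in\{2n-1,2n\}}\tau(u^i,v^j).$$
The reflection $i\mapsto2n-1-i$ shows that $K_n(a,b)=K_n(b,a)$. If $a$ and $b$ vanish off $\partial_0$, then $K_n(a,b)=\sum_{u,v}a(u)b(v)\tau(u_0,v_n)$. When we take a disjoint union of cells with their weights, the quantities $K_n$ add. The next lemma realizes them as connection probabilities.

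\begin{lemma}\label{lprobe}
Let $a,b$ be weights on a proper cell. Add two new vertices $s,t$ to $\partial_0$, and join them to each old vertex $v$ by edges of probabilities $\varepsilon a(v)$ and $\varepsilon b(v)$ respectively. Then, for $n\ge1$, as $\varepsilon\downarrow0$,
$$\frac{\tau(s_0,t_n)}{4\varepsilon^2}\to K_n(a,b),\qquad
\frac{\tau(s_0,s_n)}{4\varepsilon^2}\to K_n(a,a),\qquad
\frac{\tau(t_0,t_n)}{4\varepsilon^2}\to K_n(b,b).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lprobe}]
A connection from $s_0$ to $t_n$ needs an open edge at each of these vertices, and the probability that they have three or more open edges between them is $O(\varepsilon^3)$. If each has exactly one open edge, they are connected if and only if the other endpoints are connected in the chain with $s_0$ and $t_n$ removed. By Lemma \ref{lcont} i), the probability of this tends to its value in the old chain. Summing over the two edges gives the first limit. The other two are proved in the same way.
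\end{proof}

The last lemma is our amplification tool. It is based on the familiar device of taking many independent copies in parallel.

\begin{lemma}\label{lamp}
Let $u\ne v$ be vertices of a proper cell $Q$ and let $\eta>0$. Let $\mathcal P$ be a finite set of pairs of distinct vertices of the chain, each vertex being a copy of $u$ or of $v$. Then there are a proper cell $\bar Q$, vertices $\bar u,\bar v$ of $\bar Q$, and numbers $\theta_u,\theta_v$ and $\beta_u,\beta_v>0$ with the following properties.

i) The vertex $\bar u$ is in $\partial_0$, in $\partial_1$ or interior according as $u$ is, and likewise for $\bar v$. Thus each copy $x$ of $u$ or $v$ has a counterpart $\bar x$ in the chain of $\bar Q$.

ii) Let $\bar\tau$ denote connection probabilities in that chain, let each copy of $u$ or $v$ inherit the values of $\theta$ and $\beta$, and put
$$I(x,y)=\beta_x\beta_y\big(\bar\tau(\bar x,\bar y)-\theta_x\theta_y\big).$$
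Then $|I(x,y)|<\eta\, I(x',y')$ for all $(x,y),(x',y')\in\mathcal P$ with $\tau(x,y)<\tau(x',y')$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lamp}]
In the chain of $Q$, mark each copy of $u$ and of $v$ independently with probability $\alpha$. For a finite set $A$ of such copies, let $z(A)$ be the probability that no cluster contains both a marked vertex in $A$ and a marked vertex outside $A$. We claim that, for $x\ne y$ and $\alpha\downarrow0$,
\begin{equation}\label{ratio}
R(x,y):=\frac{z(\{x,y\})}{z(\{x\})z(\{y\})}=1+2\alpha^2\tau(x,y)+o(\alpha^2).
\end{equation}
Indeed, let $B_x$ be the event that $x$ is marked and its cluster contains a marked vertex other than $x$ and $y$. Define $B_y$ similarly. Since clusters are finite, $P(B_x)$ and $P(B_y)$ are $o(\alpha)$, and $P(B_x\cap B_y)=o(\alpha^2)$. For the same reason,
$$1-z(\{x\})=P(B_x)+\alpha^2\tau(x,y)+o(\alpha^2),$$
and likewise for $y$. As $1-z(\{x,y\})=P(B_x\cup B_y)$, \eqref{ratio} follows. Fix $\alpha\in(0,1)$ so small that $R(x,y)<R(x',y')$ and $R(x',y')>1$ for all the pairs compared in ii).

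We build $\bar Q$ from $N$ disjoint copies of $Q$, the vertices $\bar u,\bar v$, and two further vertices, one in $\partial_0$ and one in $\partial_1$, joined by an edge of probability $1$. In the chain, the copies of this edge form an open line $g$. Join $\bar u$ to the $N$ copies of $u$, join $\bar v$ to the $N$ copies of $v$, and join both to an endpoint of the edge of probability $1$. Choose the probabilities so that, once parallel connections in the chain are combined, $\bar x$ is joined directly to each of the $N$ copies of $x$ with probability $\alpha$, and directly to $g$ with probability $1-\delta$.

Let $F(A)$ be the probability that no $\bar x$ with $x\in A$ is connected to $g$. Then
$$z(A)^N\le\delta^{-|A|}F(A)\le z(A)^N+\delta.$$
To see this, note that the direct edges from these vertices to $g$ must be closed. Apart from $g$, the probability that they are connected to no $\bar w$ with $w\notin A$ is $z(A)^N$. If they are connected to such a $\bar w$, then $\bar w$ must not be joined directly to $g$ either. Consequently
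$$r(x,y):=\frac{F(\{x,y\})}{F(\{x\})F(\{y\})}\longrightarrow R(x,y)^N\qquad\text{as }\delta\downarrow0.$$
Put $\theta_x=1-F(\{x\})$ and $\beta_x=1/F(\{x\})$. By inclusion--exclusion,
$$\bar\tau(\bar x,\bar y)-\theta_x\theta_y=F(\{x,y\})-F(\{x\})F(\{y\})+P(\bar x\lra\bar y,\ \bar x\not\lra g).$$
The last term lies between $0$ and $F(\{x,y\})$. Together with the Harris inequality, this gives
$$0\le r(x,y)-1\le I(x,y)\le2r(x,y).$$
So the inequalities in ii) hold if we take $N$ large and then $\delta$ small. Finally, keep $\theta$ and $\beta$ fixed and lower the probability $1$ slightly. The cell becomes proper, and by Lemma \ref{lcont} ii) these finitely many strict inequalities persist.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Fix $m$ and $\varphi$. The proof rests on two propositions. The first produces the required order when the source and the target are allowed to be different.

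\begin{proposition}\label{p1}
There are a proper cell, weights $a,b$ and a number $c$ such that
$$|K_n(a,b)-c-\varphi(n)|<\tfrac14,\qquad1\le n\le m.$$
\end{proposition}

To make the source and the target equal we would like to use the weight $a+b$. This brings in $K_n(a,a)$ and $K_n(b,b)$, over which Proposition \ref{p1} gives no control. The second proposition supplies a cell in which the cross term is almost constant and is larger than both of these terms.

\begin{proposition}\label{p2}
For every $\eta>0$ there are a proper cell, weights $a,b$ and a number $c$ such that, for $1\le n\le m$,
$$|K_n(a,b)-c|<\eta,\qquad K_n(a,a)\le c-1,\qquad K_n(b,b)\le c-1.$$
\end{proposition}

We postpone the proof of Proposition \ref{p2} to Section 4. For Proposition \ref{p1} we need the following result of Gladkov, Pak and Zimin \cite[Theorem 1.2]{GPZ}. There are a finite graph $H$, a set $T$ of its vertices and vertices $u,v$ with this property: if $H$ and a copy $H'$ are glued along $T$ and all edges have probability $1/2$, then
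\begin{equation}\label{gpz}
\kappa_0:=P(u\lra v)<P(u\lra v')=:\kappa_1,
\end{equation}
where $v'$ is the copy of $v$ in $H'$. By symmetry, neither $u$ nor $v$ is in $T$. We use \eqref{gpz} to move a peak of the two-point function across one mirror at a time.

\begin{lemma}\label{lpeak}
Let $0\le j<J$ and $\eta>0$. There are a proper cell, a vertex $s\in\partial_0$, an interior vertex $y$ and numbers $c$ and $c'>0$ such that
\begin{equation}\label{peak}
\big|\tau(s_0,y^i)-c-c'\one_{\{i=j\}}\big|\le\eta c',\qquad0\le i\le J.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lpeak}]
We use induction on $j$. For $j=0$, take the cell consisting of one edge $sy$ of probability $1/2$.

Assume the lemma for $j$, and let $J>j+1$. Take a cell satisfying \eqref{peak} with $J+1$ in place of $J$ and with $\eta_0=(\kappa_1-\kappa_0)/5$ in place of $\eta$. Add to it a copy of $H$, putting $T$ in $\partial_1$ if $j$ is even and in $\partial_0$ if $j$ is odd. The other vertices of $H$ are interior. Join $y$ to $u$ by an edge of probability $\varepsilon$.

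In the new chain, the copies of $H$ are glued in pairs. Write $i^*=i\pm1$ for the index paired with $i$, so that $j^*=j+1$. The pair containing $v^i$ is attached to the rest of the chain only by the edges $y^iu^i$ and $y^{i^*}u^{i^*}$. Both are open with probability $\varepsilon^2$. Hence, by Lemma \ref{lcont} i), the probability that $s_0\lra v^i$ is
$$\varepsilon\big(\kappa_0\,\tau(s_0,y^i)+\kappa_1\,\tau(s_0,y^{i^*})\big)+o(\varepsilon),$$
where $\tau$ refers to the old chain. For $0\le i\le J$ we have $-1\le i^*\le J+1$. The value $-1$ occurs only for odd $j$, and then \eqref{peak} holds for this index too, because $\tau(s_0,y^{-1})=\tau(s_0,y^0)$. So the coefficient of $\varepsilon$ is within $2\eta_0c'$ of
$$(\kappa_0+\kappa_1)c+c'\big(\kappa_0\one_{\{i=j\}}+\kappa_1\one_{\{i=j+1\}}\big).$$
It follows that, for small $\varepsilon$, the probability that $s_0\lra v^i$ has a strict maximum over $0\le i\le J$ at $i=j+1$. Lemma \ref{lamp}, applied to the pairs $(s_0,v^i)$, now gives \eqref{peak} for $j+1$ and any $\eta$.
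\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
For each $k\in\{1,\dots,m\}$, apply Lemma \ref{lpeak} with $j=2k$, $J=2m+1$ and $\eta=1/(10m^2)$. On the resulting cell let $a=\one_s$ and $b=(2\varphi(k)/c')\one_y$. Since
$$K_n(\one_s,\one_y)=\tfrac12\big(\tau(s_0,y^{2n-1})+\tau(s_0,y^{2n})\big),$$
the quantity $K_n(a,b)$ is within $2m\eta$ of a constant plus $\varphi(k)\one_{\{n=k\}}$. The disjoint union of these $m$ cells has the required property.
\end{proof}

We can now prove the theorem for chains.

\begin{proposition}\label{p3}
There are a proper cell and a vertex $o\in\partial_0$ such that $\tau(o_0,o_n)<\tau(o_0,o_{n'})$ whenever $\varphi(n)<\varphi(n')$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p3}]
Take the cell of Proposition \ref{p1}, and choose $B$ so that on this cell $K_n(a,a)$ and $K_n(b,b)$ are at most $B-1$ for $n\le m$. Take also the cell of Proposition \ref{p2} with $\eta=1/(4B)$, and multiply both of its weights by $\sqrt B$. On the disjoint union, $K_n(a,b)$ differs by less than $1/2$ from a constant plus $\varphi(n)$, and it is strictly larger than $K_n(a,a)$ and $K_n(b,b)$. So Lemma \ref{lprobe} gives a proper cell with $s,t\in\partial_0$ such that
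\begin{gather*}
\tau(s_0,t_n)<\tau(s_0,t_{n'})\quad\text{if }\varphi(n)<\varphi(n'),\\
\max\{\tau(s_0,s_n),\tau(t_0,t_n)\}<\tau(s_0,t_n),\qquad1\le n\le m.
\end{gather*}
Apply Lemma \ref{lamp} to these $3m$ pairs with $\eta=1/3$, and write $I_n=I(s_0,t_n)$. Then $I_n>0$, and $I_n<I_{n'}/3$ if $\varphi(n)<\varphi(n')$. For the weight $w=\beta_s\one_{\bar s}+\beta_t\one_{\bar t}$ on the new cell,
$$K_n(w,w)-(\beta_s\theta_s+\beta_t\theta_t)^2=2I_n+I(s_0,s_n)+I(t_0,t_n)\in\big[\tfrac43I_n,\tfrac83I_n\big].$$
Therefore $K_n(w,w)<K_{n'}(w,w)$ if $\varphi(n)<\varphi(n')$. A second application of Lemma \ref{lprobe}, with the weight $w$, produces the vertex $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $Q$ be the cell of Proposition \ref{p3}. Number its vertices $1,2,\dots$, with $o$ first, and number its edges $1,2,\dots$ as well. Let $\ell>2$ exceed the number of vertices and the number of edges. An $\ell$-symmetric family may be prescribed arbitrarily on the edges of the box $[0,\ell]^d$. Write $[x_1,x_2,x_3]$ for the point $(x_1,x_2,x_3,1,\dots,1)$.

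We represent vertex $i$ by the segment from $[1,i,1]$ to $[\ell-1,i,1]$, extended to $[0,i,1]$ if $i\in\partial_0$ and to $[\ell,i,1]$ if $i\in\partial_1$. The edges of these segments get probability $1$. If edge $r$ of $Q$ joins $i$ to $j$, we represent it by the three straight segments
$$[r,i,1]\to[r,i,2]\to[r,j,2]\to[r,j,1].$$
One edge of this path gets the probability of edge $r$, and the others get probability $1$. Next, the edge from $[0,1,1]$ to $[0,0,1]$ gets probability $\varepsilon$, and the edges of one shortest path from $[0,0,1]$ to the origin get probability $1$. All other edges of the box get probability $0$.

Extend the family by reflection and contract the edges of probability $1$. Around the first axis we find $2^{d-1}$ disjoint copies of the chain of $Q$, and the point $2n\ell e_1$ is joined to the vertex $o_n$ of each copy by an edge of probability $\varepsilon$. As in Lemma \ref{lprobe},
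$$\tau_n=2^{d-1}\varepsilon^2\,\tau(o_0,o_n)+o(\varepsilon^2).$$
So $\tau_1,\dots,\tau_m$ are in the required order for a small fixed $\varepsilon$. All clusters are finite, since $Q$ is proper. By Lemma \ref{lcont} i), the order is preserved when the probabilities $0$ and $1$ are replaced by $\varepsilon'$ and $1-\varepsilon'$, for small enough $\varepsilon'>0$.
\end{proof}

\section{Proof of Proposition \ref{p2}}

The chain used in this section consists of \emph{hubs} $t_n$, $n\in\Z$, and $M$ \emph{rails} $\{(i,n):n\in\Z\}$, $1\le i\le M$. The rail edge from $(i,n)$ to $(i,n+1)$ is open with probability $\rho=1-\delta$, and the edge from $t_n$ to $(i,n)$ is open with probability $p$. This is the chain of a proper cell, once each rail edge is split into two edges in series and each hub edge into two edges in parallel. The maximal open intervals of the rails will be called \emph{segments}. We choose $\lambda\in(0,1)$ and define $p$ and $A$ by
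$$Mp^2=\frac{\lambda\delta}{2-\delta},\qquad A=\frac{\lambda}{2\sqrt{1-\lambda}}.$$
The weight $a$ equals $p$ on each of the $M$ rail vertices in $\partial_0$, the weight $b$ equals $1$ on the hub, and both vanish elsewhere.

All lemmas in this section hold for fixed $\lambda$, for $\delta$ small enough depending on $\lambda$, and for $M$ large enough depending on both. In particular we assume $p\le\delta\le1/2$ and $2A\delta\le1$. The letter $C$ stands for constants that depend only on $\lambda$. We will show that the $K_n$ vary by $O(A\delta^2)$ per step, whereas the cross term exceeds the mean of the other two by an amount of order $A^2\delta^2$. The proposition will follow by taking $\lambda$ close to $1$.

Let $j(k)=Mp^2\rho^{|k|}$ and $G=\sum_{r\ge1}j^{*r}$. Then $j\le\delta$ and $\sum_kj(k)=\lambda$. The Fourier transforms are
$$\hat j(\theta)=\frac{\lambda\delta^2}{\delta^2+4\rho\sin^2(\theta/2)},\qquad
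\hat G(\theta)=\frac{\lambda\delta^2}{(1-\lambda)\delta^2+4\rho\sin^2(\theta/2)}.$$
Since $\hat G\ge0$, integration gives
\begin{equation}\label{green}
G(n)\le G(0)=\frac{\lambda\delta}{\sqrt{(1-\lambda)\big((1-\lambda)\delta^2+4\rho\big)}}\le2A\delta.
\end{equation}
By splitting a path at the hubs it visits, we see that the expected number of open self-avoiding paths from $t_0$ to $t_n$ is at most $G(n)$ for $n\ne0$. The same bound holds if one or both endpoints are replaced by the rail vertices at the same position, summed with weight $p$.

\begin{lemma}\label{llow}
$\tau(t_0,t_1)\ge\frac9{10}A\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{llow}]
Say that two hubs are linked if they have open edges to a common segment. Fix a finite set of hubs. A given rail links $t_k$ to $t_l$ with probability $j(k-l)/M$, and it links more than one pair in the set with probability $O(p^3)=o(1/M)$. So as $M\to\infty$ the links converge in distribution to independent links with probabilities $1-e^{-j(k-l)}$. Hence $\liminf_M\tau(t_0,t_1)$ is at least the probability that $0\lra1$ in this long range percolation on $\Z$.

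In that model, let $N$ count the open self-avoiding paths from $0$ to $1$ with at most $r_0$ steps. Consider a connected multigraph that contains $0$ and $1$ and has a cycle. The product of $j$ over its edges, summed over the positions of its other vertices, is at most $\delta^2$. Indeed, we must delete at least two edges to reduce it to two trees rooted at $0$ and $1$; each deleted edge contributes at most $\delta$, and the sum over the trees is at most $1$. We apply this bound to walks that are not self-avoiding and to unions of two distinct paths. For fixed $r_0$ we obtain
$$P(N\ge1)\ge EN-\tfrac12E[N(N-1)]=\sum_{r\le r_0}j^{*r}(1)+O(\delta^2).$$
Substituting $\theta=\delta u$ in the inversion formula and using dominated convergence,
$$\delta^{-1}j^{*r}(1)\longrightarrow\frac1{2\pi}\int_{-\infty}^{\infty}\Big(\frac\lambda{1+u^2}\Big)^r du\qquad\text{as }\delta\downarrow0.$$
These limits sum over $r\ge1$ to $A$, so it suffices to take $r_0$ large.
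\end{proof}

\begin{lemma}\label{lflat}
For $n\ge1$, each of $K_n(a,a)$, $K_n(a,b)$ and $K_n(b,b)$ changes by at most $6A\delta^2$ when $n$ is replaced by $n+1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lflat}]
Call a rail broken if its edge between positions $n$ and $n+1$ is closed. If rail $i$ is not broken, then $(i,n)$ and $(i,n+1)$ are in the same cluster. By the Harris inequality, $K_n(a,a)$ and $K_{n+1}(a,a)$ therefore differ by at most $\delta$ times the larger of the two. This is at most $2A\delta^2$, by \eqref{green}.

For the other two quantities, let $x$ be $t_0$ or a rail vertex at position $0$. Modify the configuration by closing all edges from $t_n$ and $t_{n+1}$ to broken rails. Given the rail edges, the remaining edges at these two hubs lead to the same segments. So in the modified configuration $x$ is as likely to be connected to $t_n$ as to $t_{n+1}$. It remains to bound the probability that the modification destroys one of these connections.

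If it destroys $x\lra t_n$, then some open self-avoiding path from $x$ to $t_n$ uses an edge from $t_n$ or $t_{n+1}$ to a broken rail. That edge is either the last edge of the path or one of its two edges at $t_{n+1}$. For a given path and edge, the requirement that the rail be broken costs a factor of at most $\delta$. After summing over $x$ with weight $a$ or $b$, the loss is at most
$$\delta\,G(n)+2\delta\,G(n+1)G(1)\le3\delta\,G(0)\le6A\delta^2.$$
The same argument applies to $t_{n+1}$.
\end{proof}

Now delete the hubs $t_0$ and $t_1$. For each cluster $D$ of the remaining graph, let $x_D$ be $p$ times its number of rail vertices at position $0$, and let $y_D$ be the same quantity at position $1$. Put
$$w_D=x_D+y_D,\qquad S_k=\sum_Dw_D^k.$$

\begin{lemma}\label{lmom}
$E(S_4+S_2^3)\le C\delta^3$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lmom}]
Merging clusters increases $S_k$, so in this proof we may restore $t_0$ and $t_1$. Write $W(z)$ for the value of $w$ on the cluster of $z$. We first show that
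\begin{equation}\label{hub}
h:=\sup_l\|W(t_l)\|_5\le C\delta.
\end{equation}
Explore the cluster of $t_l$ one hub at a time. At each hub, reveal its edges to undiscovered segments, then the segments reached in this way, and then their edges to undiscovered hubs. The numbers of new segments and of new hubs at successive steps are dominated by independent copies $(U_i,V_i)$ of the following pair. The variable $U$ is binomial with parameters $M$ and $p$. Each of the $U$ segments extends in both directions by independent geometric lengths of mean $\rho/\delta$, and each vertex so added contributes $1$ to $V$ with probability $p$. Thus, for fixed $z\ge1$ and $M\to\infty$,
$$Ez^V=\Big(1-p+p\big(1-\rho p(z-1)/\delta\big)^{-2}\Big)^M\longrightarrow\exp\Big(\frac{2\rho\lambda(z-1)}{2-\delta}\Big)\le e^{\lambda(z-1)}.$$
Take $z=1/\lambda$. Since $\lambda e^{1-\lambda}<1$, there is a $q<1$, depending only on $\lambda$, with $Ez^{V-1}\le q$ for large $M$. The number of hubs explored is at most $\sigma=\min\{i:V_1+\dots+V_i<i\}$, and $P(\sigma>i)\le q^i$. Each segment adds at most $2p$ to $W(t_l)$. Also $\|pU\|_{10}\le2\delta$ for large $M$, because $Mp\to\infty$ and $Mp^2\le\delta$. By the Minkowski and Cauchy--Schwarz inequalities,
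$$\|W(t_l)\|_5\le\sum_{i\ge1}\|2pU_i\|_{10}\,P(\sigma\ge i)^{1/10}\le C\delta,$$
which is \eqref{hub}.

Next let $z$ be one of the $2M$ rail vertices at positions $0$ and $1$, and let $\nu$ be the number of open edges from its segment to hubs. The $r$th factorial moment of $\nu$ is $O((p/\delta)^r)$, so $E\nu^r\le Cp/\delta$ for $1\le r\le5$. Condition on the segment and on its hub edges. Then $W(z)$ is at most $2p$ plus the values of $w$ on the clusters of these $\nu$ hubs in the graph with the segment removed. Minkowski's inequality gives $EW(z)^{k-1}\le E(2p+\nu h)^{k-1}$ for $2\le k\le6$. Hence
$$ES_k=\sum_zp\,EW(z)^{k-1}\le CMp\Big(p^{k-1}+\frac p\delta\,h^{k-1}\Big)\le C\delta^{k-1}.$$
Finally, connections in distinct clusters occur disjointly. By the BK inequality,
$$ES_2^3\le ES_6+3\,ES_4\,ES_2+(ES_2)^3\le C\delta^3.\qedhere$$
\end{proof}

The next lemma is the violation of reflection positivity mentioned in the introduction.

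\begin{lemma}\label{lgap}
$\Delta:=2K_1(a,b)-K_1(a,a)-K_1(b,b)\ge\frac14A^2\delta^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lgap}]
By bilinearity, $-\Delta=E\Phi$, where
$$\Phi=\sum_{\Gamma}\big(x_\Gamma-\one_{\{t_0\in\Gamma\}}\big)\big(y_\Gamma-\one_{\{t_1\in\Gamma\}}\big).$$
Here $\Gamma$ ranges over the clusters of the whole chain, and $x_\Gamma,y_\Gamma$ are defined as before.

Condition on all edges not incident to $t_0$ or $t_1$, and write $P'$ and $E'$ for the conditional law and expectation. Let $\xi_D$ and $\zeta_D$ indicate that $D$ has an open edge to $t_0$ and to $t_1$ respectively. These variables are independent, and their means $\alpha_D$ and $\beta_D$ satisfy
$$0\le x_D-\alpha_D\le x_D^2/2,\qquad0\le y_D-\beta_D\le y_D^2/2.$$
From now on, all sums are over $D$ and we omit the subscript. Put
$$Z=\sum\xi\zeta,\qquad\mu=\sum\alpha\beta,\qquad\Sigma=\sum w\max(\xi,\zeta),$$
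and
\begin{align*}
X&=\sum x\xi,&X'&=\sum x\zeta,&X^\circ&=\sum x\xi(1-\zeta),\\
Y&=\sum y\zeta,&Y'&=\sum y\xi,&Y^\circ&=\sum y\zeta(1-\xi).
\end{align*}
Note that $t_0\lra t_1$ if and only if $Z\ge1$. When $Z=0$, the clusters of the two hubs contribute $(X-1)Y'+X'(Y-1)$ to $\Phi$. When $Z\ge1$, their common cluster contributes $(X'+X^\circ-1)(Y'+Y^\circ-1)$, and both $X'+X^\circ$ and $Y'+Y^\circ$ are at most $\Sigma$. In either case,
\begin{equation}\label{split}
\begin{split}
\Phi\le{}&\Big[\sum xy(1-\xi)(1-\zeta)-X'-Y'+\one_{\{Z\ge1\}}\Big]\\
&+\big[XY'-X^\circ\one_{\{Z\ge1\}}\big]+\big[X'Y-Y^\circ\one_{\{Z\ge1\}}\big]+Z\Sigma^2.
\end{split}
\end{equation}

We estimate the four terms with errors $O(\mathcal R)$, where $\mathcal R=S_4+S_2^3$ and the implied constants are absolute. We will use $\mu\le S_2$, and also $S_2S_3\le\mathcal R$, which follows from $S_3^2\le S_2S_4$.

By the Bonferroni inequalities, $P'(Z\ge1)\le\mu-\mu^2/2+O(\mathcal R)$. So the conditional expectation of the first bracket is at most
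$$\sum(x-\alpha)(y-\beta)-\sum xy(\alpha+\beta)+\sum xy\alpha\beta-\frac{\mu^2}2+O(\mathcal R),$$
and this equals
$$-\sum xy(\alpha+\beta)-\frac{\mu^2}2+O(\mathcal R).$$

For the second bracket, independence and the bound $\sum y\alpha\le\mu+S_3$ give
$$E'(XY')\le\sum xy\alpha+\Big(\sum x\alpha\Big)\Big(\sum y\alpha\Big)\le\sum xy\alpha+\mu\sum x\alpha+O(\mathcal R).$$
The probability that some cluster other than $D$ is joined to both hubs lies between $\mu-\alpha_D\beta_D-\mu^2/2$ and $\mu$. Therefore
$$E'\big(X^\circ\one_{\{Z\ge1\}}\big)\ge\sum x\alpha\big(\mu-\alpha\beta-\mu^2/2-\beta\mu\big)=\mu\sum x\alpha+O(\mathcal R).$$
So the second bracket has conditional expectation at most $\sum xy\alpha+O(\mathcal R)$. In the same way, the third has conditional expectation at most $\sum xy\beta+O(\mathcal R)$.

For the last term, $E'\Sigma^2\le S_3+S_2^2$, and hence
$$E'(Z\Sigma^2)\le\sum2\alpha\beta\,(w^2+E'\Sigma^2)=O(\mathcal R).$$

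Adding the four estimates in \eqref{split}, we find $E'\Phi\le-\mu^2/2+O(\mathcal R)$. Since $E\mu=EZ\ge\tau(t_0,t_1)$, Lemmas \ref{llow} and \ref{lmom} yield
$$\Delta\ge\tfrac12\big(\tfrac9{10}A\delta\big)^2-C\delta^3\ge\tfrac14A^2\delta^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $k_a$ and $k_b$ be the maxima of $K_n(a,a)$ and $K_n(b,b)$ over $1\le n\le m$. Both are positive. By Lemmas \ref{lflat} and \ref{lgap},
$$\sqrt{k_ak_b}\le\frac{k_a+k_b}2\le K_1(a,b)-\gamma,\qquad\text{where }\gamma=\Big(\frac{A^2}8-6mA\Big)\delta^2.$$
Moreover $|K_n(a,b)-K_1(a,b)|\le6mA\delta^2$ for $n\le m$. Since $A\to\infty$ as $\lambda\uparrow1$, we may choose $\lambda$ at the outset so that $\gamma>0$ and $6mA\delta^2<\eta\gamma$.

Multiply $a$ by $(k_b/k_a)^{1/4}$ and $b$ by the reciprocal of this number. This leaves $K_n(a,b)$ unchanged and makes both maxima equal to $\sqrt{k_ak_b}$. Dividing both weights by $\sqrt\gamma$ completes the proof.
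\end{proof}

\section{Generalizations and extensions of Theorem \ref{t1}}

Unequal edge probabilities are not needed if we are free to choose the graph.

\begin{corollary}\label{chom}
For every $p\in(0,1)$, Proposition \ref{p3} holds with a connected cell in which every edge has probability $p$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{chom}]
First make the cell connected by adding edges of probability $0$. A bundle of $k$ parallel paths of length $r\ge2$ connects its endpoints with probability $1-(1-p^r)^k$, and these numbers are dense in $[0,1]$. Replace each edge by a bundle that approximates it, and apply Lemma \ref{lcont} i).
\end{proof}

The cells of Lemma \ref{lamp} and of Section 4 are not planar, and we do not know whether Theorem \ref{t1} holds for $d=2$. We can show, however, that planarity does not restore the reflection inequality from which \eqref{mono} would follow. The graph $H$ of \cite{GPZ} is planar, but the three vertices of $T$ do not lie on one face, so the glued graph is not planar. We use the same building blocks and the same reduction to hyperedges as in \cite{GPZ}, and change only the order in which the blocks are attached to $T$.

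\begin{theorem}\label{t2}
There are an $\ell$-symmetric family on $\Z^2$, with $0<p_e<1$ for all $e$, and points $x,y\in(0,\ell)^2$ such that $\tau(x,y)<\tau(x,y')$, where $y'$ is the mirror image of $y$ in the line $\{x_1=\ell\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t2}]
A \emph{fan} is a path on $n$ vertices together with an apex joined to all of them, every edge having probability $1/2$. Call a configuration exceptional if the ends of the path are connected to each other but not to the apex, and let $r$ be the probability of this. For $X,Y\in\{0,1\}$, let $\pi(X,Y)$ be the probability of a non-exceptional configuration in which $X$ and $Y$ indicate whether the first and the last end are connected to the apex. By \cite[Lemma 4.1]{GPZ},
$$h:=\pi(1,1)\pi(0,0)-\pi(1,0)\pi(0,1)>(n/3-1)\,r.$$

Let $H$ consist of six fans, where the path of the $i$th fan runs from $v_{i-1}$ to $v_i$ and the apexes are, in order,
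$$\mathsf a,\ \mathsf c,\ \mathsf a,\ \mathsf b,\ \mathsf c,\ \mathsf b.$$
Draw the paths along a line, with $\mathsf a$ and $\mathsf b$ above it and $\mathsf c$ below it. Then $H$ is planar and $T=\{\mathsf a,\mathsf b,\mathsf c\}$ lies on the outer face. Glue $H$ to a copy $H'$ along $T$, and let
$$\mathcal D=P(v_0\lra v_6)-P(v_0\lra v_6').$$

The number $\mathcal D$ is multilinear in six measures, the $i$th of which is the joint law of the connections made by the $i$th fan and by its copy. Let $f(X,Y,X',Y')$ be the value obtained when the $i$th pair is fixed in a non-exceptional state. Exchanging each later fan with its copy shows that
$$f(X,Y,X',Y')=-f(X,Y',X',Y).$$
This uses only the invariance of the later measures under the exchange. It follows that
$$\sum\pi(X,Y)\pi(X',Y')f(X,Y,X',Y')=h\big(f(1,1,0,0)+f(0,0,1,1)\big).$$
So, for each $i$ in turn, we may replace the non-exceptional part of the $i$th measure by two atoms of mass $h$. In each atom, one fan connects its apex to both ends and the other fan makes no connection. The exceptional part has mass at most $2r$, and therefore
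$$\mathcal D\le h^6\mathcal D_0+(2h+2r)^6-(2h)^6,$$
where $\mathcal D_0$ is the sum of $\one_{\{v_0\lra v_6\}}-\one_{\{v_0\lra v_6'\}}$ over the $2^6$ choices of atoms.

A choice contributes only if its first connecting fan is in $H$. For $1\le i\le5$, let $\omega_i=1$ if the $i$th and $(i+1)$th connecting fans are on the same side, and let $\omega_i=0$ otherwise. These two fans join their apexes exactly when $\omega_i=1$. The contribution is $\prod_i(2\omega_i-1)$ if $\mathsf a\lra\mathsf b$, and $0$ otherwise. Thus $\mathcal D_0$ is the coefficient of $\omega_1\cdots\omega_5$ in
$$\one_{\{\mathsf a\lra\mathsf b\}}=\omega_3+(1-\omega_3)(\omega_1+\omega_2-\omega_1\omega_2)(\omega_4+\omega_5-\omega_4\omega_5).$$
This coefficient is $-1$, so $\mathcal D<0$ for large $n$.

Finally, for large $\ell$ we can draw $H$ in the box $[0,\ell]^2$, representing vertices by disjoint connected sets and edges by paths with disjoint interiors. Since $T$ lies on the outer face, we can arrange that the three sets representing $T$ meet the side $\{x_1=\ell\}$ and that there is no other contact with the boundary. Assign probabilities as in the proof of Theorem \ref{t1}, and choose $x$ and $y$ in the sets representing $v_0$ and $v_6$. Lemma \ref{lcont} i) again allows us to move all probabilities into $(0,1)$.
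\end{proof}

\section{Applications}

Hammersley and Welsh \cite{HW} conjectured that, in first passage percolation with independent and identically distributed passage times, the expected time $ET(0,ne_1)$ is nondecreasing in $n$. The periodic form of this statement is false.

\begin{corollary}\label{cfpp}
Let $d\ge3$ and $m\ge2$. There are an integer $\ell$ and independent passage times with values in $\{0,\frac12,1\}$, whose laws are $\ell$-symmetric, such that $ET(0,2n\ell e_1)$ is strictly decreasing for $1\le n\le m$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cfpp}]
Take the family constructed in the proof of Theorem \ref{t1}, with $\varphi$ the identity and before the probabilities $0$ and $1$ are perturbed. Give open edges time $0$ and closed edges time $1$. Let $\Lambda$ be the union of the segments $e_2\to\ell e_2\to\ell e_1+\ell e_2$ and of their images under the reflections. No edge of positive probability meets $\Lambda$. Change the times of the edges of $\Lambda$ to $0$, and those of $\{0,e_2\}$ and its images to $1/2$.

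Every path from $0$ to $2n\ell e_1$ that meets $\Lambda$ takes time at least $1$, and one such path takes time exactly $1$. So $T(0,2n\ell e_1)$ is $0$ if $0\lra2n\ell e_1$ and is $1$ otherwise. Its expectation is $1-\tau_n$.
\end{proof}

Our second application concerns the size of the failure of the bunkbed inequality. The differences $\kappa_1-\kappa_0$ reported in \cite{GPZ} are of order $10^{-47}$ or less. For a vertex $g$, define the truncated two-point function
$$\tau^g(x,y)=\tau(x,y)-\tau(x,g)\tau(y,g).$$
It is nonnegative by the Harris inequality. When $g\in T$, the inequality $\tau^g(x,y)\ge\tau^g(x,y')$ is equivalent to the bunkbed inequality. In this form it cannot be repaired by any constant factor.

\begin{corollary}\label{cbunk}
For every $B>0$ there are a finite graph $H$ with edge probabilities, a set $T$ of vertices, a vertex $g\in T$ and vertices $x,y$ such that, when $H$ is glued to a copy of itself along $T$,
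$$\tau^g(x,y')>B\,\tau^g(x,y).$$
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cbunk}]
Regard the graph in \eqref{gpz} as a cell with $\partial_1=T$ and $\partial_0=\emptyset$. Carry out the construction of Lemma \ref{lamp} for the pairs $(u^0,v^0)$ and $(u^0,v^1)$, with $\eta=1/B$, omitting the last step. Contract the line $g$ to a vertex, so that $\theta_x=\bar\tau(\bar x,g)$. The cells with indices $0$ and $1$ then form a finite graph of the required kind, which meets the rest of the chain only at $g$. Part ii) of the lemma is the assertion.
\end{proof}

We do not know whether the untruncated ratio $\tau(x,y')/\tau(x,y)$ is bounded by a universal constant.

\end{document}
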